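# Slim Automata Are Good for MDPs: A Proof by Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Perez, Schewe, Somenzi, Trivedi, and Wojtczak showed that every Büchi automaton translates into an equivalent *slim* automaton, which has branching degree at most two, simulates the standard limit-deterministic automaton, and is good for Markov decision processes (MDPs). We give a short, self-contained proof of this theorem. One rule resolves all nondeterminism: fix a sequence of deadlines, and force an accepting transition whenever a deadline would otherwise be missed. The proof consists of two inductions, Kőnig's lemma, and continuity of measure. It needs neither determinization nor end-components, and it applies unchanged to countably infinite MDPs.

## 1 Introduction

To optimize an MDP for an $\omega$-regular objective, one usually composes it with an automaton for the objective. If the automaton is nondeterministic, the controller has to choose its transitions without knowing the rest of the input. The automaton is *good for MDPs* (GFM) if this never lowers the optimal probability of success.

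Hahn et al. [4] introduced this notion, together with a translation from a Büchi automaton $\mathcal B$ to a slim automaton $\mathcal S$. Their Theorem 2 states that $\mathcal S$ is slim, is language equivalent to $\mathcal B$, simulates the limit-deterministic automaton $\mathcal A$ built from $\mathcal B$, and is GFM. We reprove all four claims.

**Related Work.** Limit-deterministic automata entered probabilistic verification through Vardi [10] and Courcoubetis and Yannakakis [2]. Versions suited to quantitative analysis appear in [3,5,9]. The proof in [4] builds on this line of work: a three-phase strategy shows that $\mathcal S$ simulates $\mathcal A$, a transfer lemma shows that simulation preserves the GFM property, and the fact that $\mathcal A$ is GFM is imported from [3]. The probabilistic difficulty lies in this last fact, which is justified in [3] through a Safra-style deterministic Rabin automaton and the recurrent components of its product with the model. We know of no earlier proof for slim automata that avoids the detour through $\mathcal A$.

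Our ingredients have precedents. The breakpoint construction is due to Miyano and Hayashi [7], and Lemma 2 below is its usual soundness argument, a form of which also appears in [4]. Fixing bounds one at a time while keeping a measure above a threshold, as in Lemma 3, is the classical device behind Choquet's capacitability theorem [1]. Kiefer, Mayr, Shirmohammadi, and Totzke [6] show that a step counter and one bit suffice for near-optimal control of Büchi objectives in countable MDPs, and our rule uses the same kind of memory. We do not invoke any of these results.

**Contribution.** We observe that $\mathcal S$ does not need to guess an accepting run of $\mathcal B$. It only needs to be told *by when* some run takes its next accepting transition. Given such deadlines, $\mathcal S$ can meet them too, without look-ahead. The three nontrivial claims then differ only in where the deadlines come from:

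- for language equivalence, they are read off an accepting run of $\mathcal B$;
- for simulation, the spoiler announces them by taking accepting transitions;
- for an MDP, they are fixed in advance, late enough to be met with almost the full probability of the language.

In particular, the proof of the GFM property does not mention $\mathcal A$.

**Organization of the Paper.** Section 2 fixes the definitions. Section 3 recalls the construction (Section 3.1), relates the automata through deadlines (Section 3.2), and proves the theorem (Section 3.3).

## 2 Preliminaries

A *Büchi automaton* $\mathcal B=\langle\Sigma,Q,Q_0,\Delta,\Gamma\rangle$ has a finite alphabet $\Sigma$, a finite state set $Q$, a nonempty set $Q_0\subseteq Q$ of initial states, transitions $\Delta\subseteq Q\times\Sigma\times Q$, and accepting transitions $\Gamma\subseteq\Delta$. A *run* on $w=w_1w_2\ldots$ is a finite or infinite sequence $q_0q_1\ldots$ with $q_0\in Q_0$ whose $i$-th *step* $(q_{i-1},w_i,q_i)$ lies in $\Delta$ for each $i$. A run is *accepting* if infinitely many of its steps are accepting. The language $\mathcal L(\mathcal B)$ consists of the words that have an accepting run. An automaton is *slim* if each state has at most two successors on each letter.

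In the *simulation game* for two automata $\mathcal A$ and $\mathcal S$, both start in their initial states. In each round, the spoiler picks a letter and a transition of $\mathcal A$ on it, and the duplicator answers with a transition of $\mathcal S$ on the same letter. We say that $\mathcal S$ *simulates* $\mathcal A$ if the duplicator has a strategy that makes his run accepting whenever the spoiler's run is accepting.

An *MDP* $\mathcal M$ has finitely many states and actions, and an initial state. An action $a$ available in a state $s$ determines a distribution over successors $s'$, and each move $(s,a,s')$ is labeled with a letter of $\Sigma$. A *strategy* $\mu$ maps finite histories to distributions over the available actions. It induces a probability measure $\Pr^\mu$ on the label sequences in $\Sigma^\omega$. For an automaton $\mathcal C$, let

$$\mathsf{PSem}^{\mathcal M}_{\mathcal C}=\sup_\mu\ \Pr{}^\mu\big(\mathcal L(\mathcal C)\big).$$

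As this definition presupposes, $\omega$-regular languages are measurable [10].

In the *product* $\mathcal M\times\mathcal C$, the controller chooses the actions of $\mathcal M$ and, for each letter produced, a transition of $\mathcal C$ on that letter. We write $\mathsf{PSyn}^{\mathcal M}_{\mathcal C}$ for the supremum, over the strategies in the product, of the probability that the run of $\mathcal C$ is accepting.

When the letter is determined by $s$ and $a$, as for the state-labeled MDPs of [5,8], the two choices can be merged into one action $(a,q')$, which is the notation of [4]. When the letter also depends on $s'$, the successor $q'$ must be allowed to depend on the letter, since otherwise even deterministic automata would fail the following definition.

**Definition 1 (GFM automata [4]).** An automaton $\mathcal C$ is *good for MDPs* if $\mathsf{PSyn}^{\mathcal M}_{\mathcal C}=\mathsf{PSem}^{\mathcal M}_{\mathcal C}$ for every MDP $\mathcal M$.

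The inequality $\mathsf{PSyn}\le\mathsf{PSem}$ always holds. Indeed, given a strategy in the product, play each action in $\mathcal M$ with its conditional probability given the history of $\mathcal M$. This preserves the distribution of the label sequence, and $\mathcal C$ has accepting runs only on words in $\mathcal L(\mathcal C)$.

## 3 Slim GFM Automata

### 3.1 Constructing the Automata

Fix $\mathcal B=\langle\Sigma,Q,Q_0,\Delta,\Gamma\rangle$. For $X\subseteq Q$ and $\sigma\in\Sigma$, let $\delta(X,\sigma)$ and $\gamma(X,\sigma)$ be the sets of states reached from $X$ on $\sigma$ by a transition in $\Delta$ and in $\Gamma$, respectively.

A *breakpoint state* is a pair $(X,Y)$ with $Y\subsetneq X\subseteq Q$, or the rejecting sink $(\emptyset,\emptyset)$. The sink is optional in [4]; omitting it only cuts short runs that are rejecting anyway. For a breakpoint state $(X,Y)$ and a letter $\sigma$, put

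$$X^+=\delta(X,\sigma),\qquad Y^+=\delta(Y,\sigma)\cup\gamma(X,\sigma)\subseteq X^+ .$$

There are two kinds of transitions from $(X,Y)$ on $\sigma$, called $\delta_B$ and $\gamma_{2,1}$ in [4].

1. The *breakpoint transition* always exists. If $Y^+=X^+\ne\emptyset$, it is accepting and leads to $(X^+,\emptyset)$. Otherwise, it is non-accepting and leads to $(X^+,Y^+)$.
2. The *promotion* exists if $Y^+\neq\emptyset$. It is accepting and leads to $(Y^+,\emptyset)$.

The slim automaton $\mathcal S$ consists of the breakpoint states with both kinds of transitions. It starts in $(Q_0,\emptyset)$.

The limit-deterministic automaton $\mathcal A$ consists of the breakpoint states with the breakpoint transitions only, together with the subsets of $Q$. It starts in the subset $Q_0$. On $\sigma$, a subset $X$ has non-accepting transitions to the subset $\delta(X,\sigma)$ and to each pair $(Z,\emptyset)$ with $\emptyset\ne Z\subseteq\delta(X,\sigma)$.

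### 3.2 Meeting Deadlines

A *schedule* is a set $D$ of positive integers $n_1<n_2<\cdots$, called *deadlines*. With $n_0=0$, its $k$-th *block* consists of the steps $n_{k-1}+1,\ldots,n_k$. A finite or infinite run is *$D$-punctual* if it has an accepting step in every block that it completes. If $D$ is infinite, every infinite $D$-punctual run is accepting.

**Definition 2 (Deadline rule).** While building a run of $\mathcal S$, call step $i$ *urgent* if $i\in D$ and no earlier step of its block was accepting. In an urgent step, take the promotion if it exists. In all other cases, take the breakpoint transition. We write $\rho_D(w)$ for the resulting run on $w$.

The rule uses no look-ahead: step $i$ depends only on $w_1\ldots w_i$ and $D\cap\{1,\ldots,i\}$.

**Lemma 1 (From $\mathcal B$ to $\mathcal S$).** *If $\mathcal B$ has a $D$-punctual run with $n$ steps on $w$, then the first $n$ steps of $\rho_D(w)$ are $D$-punctual.*

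*Proof.* Let $q_0\ldots q_n$ be the run of $\mathcal B$, let $(X_i,Y_i)$ be the state of $\rho_D(w)$ after $i$ steps, and put $Y_i^+=\delta(Y_{i-1},w_i)\cup\gamma(X_{i-1},w_i)$. It suffices to show that every urgent step $i\le n$ is accepting. We prove this by induction on $i$, together with the invariant $q_i\in X_i$. Initially, $q_0\in Q_0=X_0$.

If step $i$ is not urgent, it is a breakpoint transition, so $q_i\in\delta(X_{i-1},w_i)=X_i$.

If step $i$ is urgent, it completes a block, and the run of $\mathcal B$ has an accepting step $j\le i$ in this block. As $q_{j-1}\in X_{j-1}$, we have $q_j\in Y_j^+$. For $j\le l<i$, step $l$ of $\rho_D(w)$ is non-accepting, so $Y_l=Y_l^+$, and therefore $q_l\in Y_l^+$ implies $q_{l+1}\in Y_{l+1}^+$. Hence $q_i\in Y_i^+$. The promotion thus exists and is taken, so step $i$ is accepting and $q_i\in Y_i^+=X_i$. ∎

**Lemma 2 (From $\mathcal A$ or $\mathcal S$ to $\mathcal B$).** *Let $D$ be the set of accepting steps of an accepting run of $\mathcal A$ or $\mathcal S$ on $w$. Then $\mathcal B$ has an infinite $D$-punctual run on $w$.*

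*Proof.* Read a subset state $X$ of $\mathcal A$ as the pair $(X,\emptyset)$. In both automata, an accepting transition then leads to $(Y^+,\emptyset)$, and a non-accepting one leads to a pair contained componentwise in $(X^+,Y^+)$. Let $(X_i,Y_i)$ be the state of the given run after $i$ steps. We show by induction on $i$ that

- (a) every state in $X_i$ ends a $D$-punctual run of $\mathcal B$ on $w_1\ldots w_i$, and
- (b) every state in $Y_i$ ends such a run that already has an accepting step in the block containing step $i+1$.

Both hold for $(X_0,Y_0)=(Q_0,\emptyset)$. For step $i\geq 1$, form $X^+$ and $Y^+$ from $(X_{i-1},Y_{i-1})$ and $w_i$. Every state in $X^+$ is reached by extending a run from (a). Every state in $Y^+$ is reached by extending a run from (b), or by extending a run from (a) with an accepting transition. Either way, it is reached with an accepting step in the block containing step $i$.

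If $i\notin D$, this block is not yet complete, and (a) and (b) follow. If $i\in D$, then $(X_i,Y_i)=(Y^+,\emptyset)$, so (a) follows and (b) is vacuous.

As $D$ is infinite and $X_i\neq\emptyset$ for all $i\in D$, there are arbitrarily long $D$-punctual runs of $\mathcal B$ on $w$. These runs are closed under prefixes, and there are finitely many of each length. Kőnig's lemma yields an infinite one. ∎

### 3.3 Choosing Deadlines

The only probabilistic step is to find one schedule that serves most words of the language at once.

**Lemma 3 (A common schedule).** *Let $\Pr$ be a probability measure on $\Sigma^\omega$, and let $c<\Pr(\mathcal L(\mathcal B))$. Then there is a schedule $D$ such that $\rho_D(w)$ is accepting with probability at least $c$.*

*Proof.* We choose the deadlines one by one. Given $n_1,\ldots,n_k$, let $L_k$ be the set of words on which $\mathcal B$ has an accepting run with an accepting step in each of the first $k$ blocks. This set is $\omega$-regular: it is a finite union of sets $uK$, where $u$ is a word of length $n_k$ and $K$ is the language of $\mathcal B$ from some state.

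We maintain $\Pr(L_k)>c$, which holds for $L_0=\mathcal L(\mathcal B)$. Every accepting run has an accepting step after step $n_k$. Hence, as the candidate for $n_{k+1}$ grows, the corresponding sets $L_{k+1}$ increase, and their union is $L_k$. By continuity of measure, some $n_{k+1}>n_k$ gives $\Pr(L_{k+1})>c$.

Let $D=\{n_1,n_2,\ldots\}$, and let $E_k$ be the event that the first $n_k$ steps of $\rho_D(w)$ are $D$-punctual. Lemma 1 gives $L_k\subseteq E_k$. The events $E_k$ decrease, so $\Pr(\bigcap_kE_k)\ge c$. On this intersection, $\rho_D(w)$ is accepting. ∎

The measurability of $L_k$ is only a convenience here. Outer measure is continuous along arbitrary increasing sequences of sets, and each $E_k$ depends on a finite prefix only, so the same proof works with outer measure.

**Theorem 1 (Slim GFM automata; [4, Theorem 2]).** *The automaton $\mathcal S$ is slim, recognizes $\mathcal L(\mathcal B)$, simulates $\mathcal A$, and is good for MDPs.*

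*Proof.* Each state of $\mathcal S$ has one breakpoint transition and at most one promotion on each letter, so $\mathcal S$ is slim.

**Language.** Lemma 2 gives $\mathcal L(\mathcal S)\subseteq\mathcal L(\mathcal B)$. Conversely, an accepting run of $\mathcal B$ on $w$ is $D$-punctual for the infinite set $D$ of its own accepting steps. By Lemma 1, $\rho_D(w)$ is $D$-punctual, and hence accepting.

**Simulation.** The duplicator follows the deadline rule, where $D$ is the set of the spoiler's accepting steps. He can do so because she moves first in each round. If her run is accepting, Lemma 2 gives an infinite $D$-punctual run of $\mathcal B$ on the word played. By Lemma 1, his run is $D$-punctual, and hence accepting.

**Good for MDPs.** Let $\mathcal M$ be an MDP, and let $c<\mathsf{PSem}^{\mathcal M}_{\mathcal S}$. Since $\mathcal L(\mathcal S)=\mathcal L(\mathcal B)$, some strategy $\mu$ has $\Pr^\mu(\mathcal L(\mathcal B))>c$. Let $D$ be the schedule that Lemma 3 provides for $\Pr^\mu$ and $c$.

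In $\mathcal M\times\mathcal S$, choose the actions by $\mu$ and the transitions of $\mathcal S$ by the deadline rule. The rule always has a move and does not influence the actions, so the label sequence has distribution $\Pr^\mu$. The run of $\mathcal S$ is therefore accepting with probability at least $c$. As $c$ was arbitrary, $\mathsf{PSyn}^{\mathcal M}_{\mathcal S}\ge\mathsf{PSem}^{\mathcal M}_{\mathcal S}$. The reverse inequality was shown in Section 2. ∎

The proof does not use the finiteness of $\mathcal M$, which gives the following.

**Corollary 1.** *The equality $\mathsf{PSyn}^{\mathcal M}_{\mathcal S}=\mathsf{PSem}^{\mathcal M}_{\mathcal S}$ also holds for MDPs with countably many states and actions.*

## 4 Conclusion

A slim automaton can meet every schedule that its source automaton can meet, and it can do so on the fly. This one fact accounts for its language, for its simulation of the limit-deterministic automaton, and for its suitability for MDPs. Once the deadlines are fixed, the choices of the automaton depend only on the letters read, a step counter, and one bit that records whether the current block has had an accepting step.
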